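\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ands}{\quad\mbox{and}\quad}
\newcommand{\kernel}{{\mathrm{Ker}}}
\newcommand{\Dom}{{\mathrm{Dom}}}
\newcommand{\Rat}{{\mathrm{Rat}}}
\newcommand{\Ran}{{\mathrm{Ran}}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\ov}[1]{{\overline{#1}}}
\newcommand{\inn}[2]{\langle #1,#2 \rangle}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vph}{\varphi}
\newcommand{\om}{\omega}

\begin{document}

\title[The adjoint of a Toeplitz-like operator: a short proof]{The adjoint of a Toeplitz-like operator with rational symbol having poles on the unit circle: a short proof}
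\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short proof of the theorem of Groenewald, ter Horst, Jaftha and Ran \cite{GtHJR3} on the domain, action, range and kernel of the adjoint of a Toeplitz-like operator $T_\om$ on $H^p$, $1<p<\infty$, whose rational symbol $\om$ may have poles on the unit circle. The domain is found by testing the adjoint against reproducing kernels and applying B\'ezout's identity. All rational symbols are treated at once, directly from the definition of $T_\om$. A short derivation of their theorem on symmetry and selfadjoint extensions is included.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we consider the unbounded Toeplitz-like operators introduced by Groenewald, ter Horst, Jaftha and Ran in \cite{GtHJR1}. These authors determined the Fredholm properties of such operators in \cite{GtHJR1}, their spectra in \cite{GtHJR2} and their adjoints in \cite{GtHJR3}. Our aim is to show that the description of the adjoint has an elementary proof, which needs none of the theory developed in these papers.

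We begin with the definition. Let $\BD$ be the open unit disc and $\BT$ its boundary. The symbols $\Rat$, $\Rat(\BT)$ and $\Rat_0(\BT)$ stand for the rational functions, those whose finite poles all lie on $\BT$, and those that in addition vanish at infinity. Fix $1<p,p'<\infty$ with $1/p+1/p'=1$, and let $\BP$ be the Riesz projection. For $\om\in\Rat$ the operator $T_\om$ in $H^p$ is given by
\begin{equation}\label{Tom}
\begin{gathered}
\Dom(T_\om)=\{ f\in H^p\mid \om f =w+\si \mbox{ for some $w\in L^p$, $\si\in \Rat_0(\BT)$}\},\\
T_\om f=\BP w.
\end{gathered}
\end{equation}
A rational function in $L^p$ has no poles on $\BT$, so $w$ and $\si$ are unique. If $\om$ has no poles on $\BT$, this is the usual bounded Toeplitz operator. For $f\in L^p$ and $g\in L^{p'}$, or the other way around, put
\[
\inn{f}{g}=\frac{1}{2\pi}\int_0^{2\pi} f(e^{it})\ov{g(e^{it})}\, dt.
\]
The adjoint is taken with respect to this pairing. Thus, for $g,h\in H^{p'}$, the equation $T_\om^*g=h$ means that $\inn{T_\om f}{g}=\inn{f}{h}$ for all $f\in\Dom(T_\om)$.

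Some further notation is needed to state the result. Let $\cP$ be the space of polynomials and $\cP_k$ the subspace of those of degree at most $k$, where $\deg(0)=-\infty$, so that $\cP_k=\{0\}$ for $k<0$. The operator $Q_k$ on $H^{p'}$ deletes the terms of degree less than $k$ from the Taylor series; it is the identity for $k\leq 0$. For $\om\in\Rat$ and $0\neq r\in\cP$ set
\[
\om^*(z)=\ov{\om(1/\ov{z})}\ands r^\sharp(z)=z^{\deg(r)}r^*(z).
\]
Then $\om^*=\ov{\om}$ on $\BT$. The operator $T_{\om^*}$ is always taken in $H^{p'}$. Zeroes and poles are counted with multiplicity, and the trivial symbol $\om=0$ is left aside.

The main result is Theorem 1.1 of \cite{GtHJR3}.

\begin{theorem}\label{T:main1}
Let $\om=s/q\in\Rat$, where $s,q\in\cP$ are co-prime. Write $s=s_-s_0s_+$ and $q=q_-q_0q_+$, where the factors with index $-$, $0$ and $+$ have all their roots inside, on and outside $\BT$, respectively. Let $n,n_-,n_0,n_+$ be the degrees of $s,s_-,s_0,s_+$, and $m,m_-,m_0,m_+$ those of $q,q_-,q_0,q_+$. Then
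\begin{equation}\label{Adj}
\Dom (T_\om^*) = (q_0)^\sharp H^{p'}\subset \Dom(T_{\om^*}) \ands
T_\om^* = T_{\om^*}|_{(q_0)^\sharp H^{p'}}.
\end{equation}
The range and kernel are
\begin{align}
\Ran (T_\om^*) &= T_{z^{m-n}(s_+)^\sharp/(q_+)^\sharp}\, Q_{n_0+n_--m_0-m_-} (s_0)^\sharp H^{p'}\label{Ran1}\\
&= T_{z^{m-n}/(q_+)^\sharp}\, (s_+s_0)^\sharp H^{p'},\label{Ran2}\\
\kernel (T_\om^*) &= \left\{ \frac{(q_-)^\sharp (q_0)^\sharp r}{(s_-)^\sharp} \;\Big|\; r\in\cP,\ \deg(r) < n_- - m_- - m_0 \right\}.\label{Ker}
\end{align}
Consequently $\dim\kernel(T_\om^*)=\max\{0,n_--m_--m_0\}$, and $T_\om^*$ is injective precisely when $\om$ has at least as many poles in $\ov{\BD}$ as zeroes in $\BD$.
\end{theorem}

We prove \eqref{Adj} in Section \ref{S:domain} and the other assertions in Section \ref{S:range}. Formula \eqref{Ran2} is stated in \cite{GtHJR3} for $n_0+n_-\leq m_0+m_-$; this restriction turns out to be unnecessary.

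The difficult part of the theorem is the inclusion $\Dom(T_\om^*)\subset (q_0)^\sharp H^{p'}$. In \cite{GtHJR3} it is first proved for proper symbols in $\Rat(\BT)$, using the description of $\Dom(T_\om)$ from \cite{GtHJR2} and a computation with triangular Toeplitz matrices. It is then extended to all of $\Rat(\BT)$, and finally to $\Rat$ by means of the Wiener--Hopf type factorization of $T_\om$ from \cite{GtHJR1} and two theorems on adjoints of products of unbounded operators. The range and kernel are traced through this factorization. Here these steps are replaced by one formula for $T_\om^*g$, obtained by testing against the reproducing kernels, and one substitution, which yields the range and the kernel together. We need no description of $\Dom(T_\om)$, nor even the fact that $T_\om$ is closed.

The ingredients are not new. That reproducing kernels are eigenvectors of co-analytic Toeplitz operators is classical; for the unbounded case see Sarason \cite{S08}. For $p=2$ and proper $\om\in\Rat(\BT)$ this fact is Lemma 6.3 of \cite{GtHJR3}, and the proof of Theorem 6.2 there tests against these kernels in order to find a core of $T_\om$, after the adjoint has been determined. Our observation is that this test, applied at the outset, determines the adjoint for every $\om$ and $p$. The additive splitting of $\om$ that we use occurs in \cite[Lemma 2.4]{GtHJR1} and in \cite[Section 3]{GtHJR3}, and Lemma \ref{L:incl2} below adapts the computation in \cite[Lemma 3.2]{GtHJR3}.

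In related work, Castrigiano \cite{C20} found the domain, range and kernel of the classical Toeplitz operator $f\mapsto\BP(\om f)$ on $\{f\in H^2\mid \om f\in L^2\}$, for $\om\in\Rat$, by transferring his results on Wiener--Hopf operators \cite{C21}. Once \eqref{Adj} is known, his formulas give another route to the range and kernel of $T_\om^*$ for $p=2$.

In Section \ref{S:symmetric} we deduce from \eqref{Adj} the second main result of \cite{GtHJR3}, which is Theorem 1.3 there. By $\om(\BT)$ we mean the set of finite values of $\om$ on $\BT$.

\begin{theorem}\label{T:main2}
Let $p=2$ and $\om=s/q\in\Rat(\BT)$, where $s,q\in\cP$ are co-prime. The operator $T_\om^*$ is symmetric if and only if $\om(\BT)\subset\BR$. In that case $\deg(s)\leq\deg(q)\leq 2\deg(s)$, and $T_\om^*$ has a selfadjoint extension if and only if $s-iq$ and $s+iq$ have equally many roots in $\BD$. This condition holds if $\om(\BT)\neq\BR$, and fails if $\deg(q)$ is odd.
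\end{theorem}

\section{The adjoint of $T_\om$: Domain and action}\label{S:domain}

In this section we prove \eqref{Adj}. The notation is that of Theorem \ref{T:main1}. We use two standard properties of the pairing, cf.\ \cite{D70}. First, $\inn{\BP w}{g}=\inn{w}{g}$ for $w\in L^p$ and $g\in H^{p'}$, and likewise with $p$ and $p'$ interchanged. Second, the reproducing kernels $k_\la(z)=(1-\ov{\la}z)^{-1}$ satisfy
\[
\inn{g}{k_\la}=g(\la)\quad (g\in H^{p'},\ \la\in\BD),
\]
and therefore span a dense subspace of $H^p$.

The map $r\mapsto r^\sharp$ is multiplicative and sends $z-\alpha$ to $1-\ov{\alpha}z$. Hence $(q_0)^\sharp$ and $(s_0)^\sharp$ are nonzero constant multiples of $q_0$ and $s_0$, while $(q_-)^\sharp$ and $(s_-)^\sharp$ have no roots in $\ov{\BD}$.

\begin{lemma}\label{L:incl1}
The operator $T_\om$ is densely defined, and $\Dom(T_\om^*)\subset (q_0)^\sharp H^{p'}$.
\end{lemma}

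\begin{proof}[\bf Proof]
By partial fractions, $\om=\vph+\rho$ with $\vph\in\Rat$ bounded on $\BT$ and $\rho\in\Rat_0(\BT)$. For $\la\in\BD$ put $c=\rho(1/\ov{\la})=\ov{\rho^*(\la)}$, where $c=0$ if $\la=0$. Then
\[
\om k_\la=(\vph+c)k_\la+(\rho-c)k_\la .
\]
The last term lies in $\Rat_0(\BT)$. Indeed, for $\la=0$ it equals $\rho$, and otherwise $k_\la$ vanishes at infinity and its simple pole at $1/\ov{\la}$ is cancelled by the zero of $\rho-c$. By \eqref{Tom}, $k_\la\in\Dom(T_\om)$ and $T_\om k_\la=\BP((\vph+c)k_\la)$. In particular, $T_\om$ is densely defined.

Now let $g\in\Dom(T_\om^*)$. For every $\la\in\BD$,
\[
(T_\om^*g)(\la)=\inn{g}{T_\om k_\la}=\inn{g}{(\vph+c)k_\la}
=\big(\BP(\ov{\vph}g)\big)(\la)+\rho^*(\la)g(\la).
\]
Thus $\rho^*g=T_\om^*g-\BP(\ov{\vph}g)$ belongs to $H^{p'}$.

Since $s$ and $q$ are co-prime, the poles of $\rho$ on the Riemann sphere are exactly the roots of $q_0$, with multiplicities. The same holds for $\rho^*$, because $z\mapsto 1/\ov{z}$ fixes each point of $\BT$. So $\rho^*=u/q_0$ with $u\in\cP$ co-prime to $q_0$, and by B\'ezout's identity $au+bq_0=1$ for some $a,b\in\cP$. Therefore
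\[
g/q_0=a\rho^*g+bg\in H^{p'},
\]
that is, $g\in q_0H^{p'}=(q_0)^\sharp H^{p'}$.
\end{proof}

\begin{lemma}\label{L:incl2}
Every $g\in (q_0)^\sharp H^{p'}$ lies in $\Dom(T_\om^*)\cap\Dom(T_{\om^*})$, and
\[
T_\om^*g=T_{\om^*}g=\BP(\om^*g).
\]
\end{lemma}

\begin{proof}[\bf Proof]
Write $g=(q_0)^\sharp v$ with $v\in H^{p'}$, so that $g=z^{m_0}\ov{q_0}v$ on $\BT$. As $q_0\om$ is bounded on $\BT$, we have $\om^*g\in L^{p'}$. Hence $g\in\Dom(T_{\om^*})$ and $T_{\om^*}g=\BP(\om^*g)$.

Let $f\in\Dom(T_\om)$, with $\om f=w+\si$ as in \eqref{Tom}. The function $q_0\si=q_0\om f-q_0w$ lies in $\Rat(\BT)\cap L^p$, so it is a polynomial. Its degree is less than $m_0$, since $\si$ vanishes at infinity. Thus $\inn{q_0\si}{z^{m_0}v}=0$, and
\begin{align*}
\inn{T_\om f}{g}&=\inn{w}{g}=\inn{q_0w}{z^{m_0}v}=\inn{q_0\om f}{z^{m_0}v}\\
&=\inn{f}{\om^*g}=\inn{f}{\BP(\om^*g)}.\qedhere
\end{align*}
\end{proof}

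The two lemmas together give \eqref{Adj}.

\section{The adjoint of $T_\om$: Range and kernel}\label{S:range}

In this section we read off the remaining assertions from the formula $T_\om^*g=\BP(\om^*g)$.

\begin{proof}[\bf Proof of Theorem \ref{T:main1}]
Set
\[
\kappa=n_0+n_--m_0-m_-\ands \psi=z^{m-n}\frac{(s_+)^\sharp}{(q_+)^\sharp}\in L^\infty.
\]
The function $(q_-)^\sharp/(s_-)^\sharp$ is invertible in $H^\infty$. Hence, by \eqref{Adj},
\[
v\mapsto g_v=\frac{(q_-)^\sharp(q_0)^\sharp}{(s_-)^\sharp}\,v
\]
is a bijection from $H^{p'}$ onto $\Dom(T_\om^*)$. From $\om^*=z^{m-n}s^\sharp/q^\sharp$ we get $\om^*g_v=\psi(s_0)^\sharp v$, so that
\begin{equation}\label{action}
T_\om^*g_v=T_\psi\big((s_0)^\sharp v\big)=T_{z^{m-n}/(q_+)^\sharp}\big((s_+s_0)^\sharp v\big)\quad (v\in H^{p'}).
\end{equation}
This proves \eqref{Ran2}.

On $\BT$ we have $\ov{\psi}=z^\kappa s_+/q_+$, and $s_+/q_+$ is invertible in $H^\infty$. A function $h\in H^{p'}$ therefore satisfies $T_\psi h=0$ if and only if it annihilates $\ov{\psi}H^p=z^\kappa H^p$, that is, if and only if its Fourier coefficients of index at least $\kappa$ vanish. Whatever the sign of $\kappa$, this says that
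\begin{equation}\label{Kerpsi}
\kernel(T_\psi)=\cP_{\kappa-1}.
\end{equation}
In particular $T_\psi=T_\psi Q_\kappa$, and \eqref{Ran1} follows from \eqref{action}.

By \eqref{action} and \eqref{Kerpsi}, $T_\om^*g_v=0$ if and only if $(s_0)^\sharp v\in\cP_{\kappa-1}$. Such a $v$ lies in $\Rat(\BT)\cap H^{p'}=\cP$. So the condition holds precisely when $v$ is a polynomial of degree less than $\kappa-n_0=n_--m_--m_0$. This gives \eqref{Ker} and the dimension of the kernel. The injectivity criterion follows because $\om$ has $n_-$ zeroes in $\BD$ and $m_-+m_0$ poles in $\ov{\BD}$.
\end{proof}

\section{Symmetry and selfadjoint extensions}\label{S:symmetric}

In this section $p=2$ and $\om=s/q\in\Rat(\BT)$. We use von Neumann's theorem \cite[Theorem X.2.20]{Conway}: a closed, densely defined symmetric operator $A$ has a selfadjoint extension if and only if $\Ran(A-i)^\perp$ and $\Ran(A+i)^\perp$ have the same dimension. The plan, which is to count roots and reflect them in $\BT$, is that of \cite[Section 5]{GtHJR3}; see also \cite{H90,C20} on these deficiency indices. Computing them from $T_\om^*$ rather than from $T_\om$ avoids the Fredholm theory of \cite{GtHJR1,GtHJR2}.

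\begin{proof}[\bf Proof of Theorem \ref{T:main2}]
The adjoint $T_\om^*$ is closed. By \eqref{Adj} its domain is $qH^2$, which is dense because $q$ is outer. By Lemma \ref{L:incl2},
\[
\inn{T_\om^*f}{g}-\inn{f}{T_\om^*g}=\inn{(\om^*-\om)f}{g}\quad (f,g\in qH^2).
\]
So $T_\om^*$ is symmetric if $\om^*=\om$, that is, if $\om(\BT)\subset\BR$. Conversely, if $T_\om^*$ is symmetric, take $f=z^jq$ and $g=z^lq$ with $j,l\geq 0$. Then all Fourier coefficients of the bounded function $(\om^*-\om)|q|^2$ vanish, and so $\om^*=\om$.

Assume from now on that $\om=\om^*$, i.e., $s/q=z^{m-n}s^\sharp/q^\sharp$. None of $q$, $q^\sharp$ and $s^\sharp$ vanishes at $0$. Hence $s$ vanishes there to order exactly $m-n$, which gives $0\leq m-n\leq n$, the asserted inequalities.

For $\mu\in\BC\setminus\om(\BT)$ the polynomial $s-\mu q$ has no roots on $\BT$, since $s$ and $q$ are co-prime. Let $N(\mu)$ be the number of its roots in $\BD$. Since $T_\om^*(qv)=sv$ for $v\in H^2$, we have $\Ran(T_\om^*-\mu)=(s-\mu q)H^2$, a closed subspace of codimension $N(\mu)$. By von Neumann's theorem, a selfadjoint extension exists if and only if $N(i)=N(-i)$.

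By Rouch\'e's theorem, $N$ is locally constant on $\BC\setminus\om(\BT)$. If $\om(\BT)\neq\BR$, this set contains a path from $i$ to $-i$, and so $N(i)=N(-i)$.

Finally, let $m$ be odd. Since $n\leq m$, the function $\om$ takes the value $i$ exactly $m$ times on the Riemann sphere, and never on $\BT$. Because $\om(1/\ov{z})=\ov{\om(z)}$, the solutions of $\om=i$ outside $\ov{\BD}$, infinity included, correspond with multiplicities to the solutions of $\om=-i$ in $\BD$. Thus $N(i)+N(-i)=m$ is odd, and $N(i)\neq N(-i)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{C20}
D.P.L. Castrigiano, Unbounded Toeplitz operators with rational symbols, arXiv:2010.06268.

\bibitem{C21}
D.P.L. Castrigiano, Unbounded Wiener--Hopf operators and isomorphic singular integral operators, \emph{Complex Anal.\ Oper.\ Theory} \textbf{15} (2021), no.\ 3.

\bibitem{Conway}
J.B. Conway, \emph{A Course in Functional Analysis}, second edition, Springer, New York, 1990.

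\bibitem{D70}
P.L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, New York, 1970.

\bibitem{GtHJR1}
G.J. Groenewald, S. ter Horst, J. Jaftha and A.C.M. Ran, A Toeplitz-like operator with rational symbol having poles on the unit circle I: Fredholm properties, \emph{Oper.\ Theory Adv.\ Appl.} \textbf{271} (2018), 239--268.

\bibitem{GtHJR2}
G.J. Groenewald, S. ter Horst, J. Jaftha and A.C.M. Ran, A Toeplitz-like operator with rational symbol having poles on the unit circle II: the spectrum, \emph{Oper.\ Theory Adv.\ Appl.} \textbf{272} (2019), 133--154.

\bibitem{GtHJR3}
G.J. Groenewald, S. ter Horst, J. Jaftha and A.C.M. Ran, A Toeplitz-like operator with rational symbol having poles on the unit circle III: the adjoint, \emph{Integr.\ Equ.\ Oper.\ Theory} \textbf{91} (2019), article 43. Results are cited as numbered in arXiv:1812.07239.

\bibitem{H90}
H. Helson, Large analytic functions, in: \emph{Linear Operators in Function Spaces} (Timi\c{s}oara, 1988), Birkh\"auser, Basel, 1990, 209--216.

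\bibitem{S08}
D. Sarason, Unbounded Toeplitz operators, \emph{Integr.\ Equ.\ Oper.\ Theory} \textbf{61} (2008), 281--298.

\end{thebibliography}

\end{document}
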